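\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Instability of charged drops, liquid jets and inverted layers
at their critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
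We study the free boundary Euler and Navier--Stokes equations with surface tension.
We prove that the charged drop of Bohr and Wheeler, the jet of Plateau and Rayleigh,
and a heavy layer lying above a lighter one are nonlinearly unstable at the exact
threshold of linear stability. Every weak solution with less energy than the
equilibrium leaves a fixed $L^1$ neighborhood of it, within a time whose order is
optimal for ideal fluids. This follows from a converse of the Lagrange--Dirichlet
theorem for capillary fluids which allows a degenerate second variation.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The subject of this paper is the motion of an incompressible liquid with surface
tension, governed by
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\rho(\partial_tu+u\cdot\nabla u)=\dv S-\nabla\pi,\quad \dv u=0
&\text{in } D\setminus\partial\Omega(t),\\[1mm]
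V_n=u\cdot n,\quad [\pi I-S]\,n=\cH(\Omega(t))\,n
&\text{on } \partial\Omega(t).
\end{array}\right.
\end{equation}
The liquid fills a subset $\Omega(t)$ of a container $D$ and has density $\rho_+>0$
and viscosity $\mu_+\ge0$. The rest of $D$ holds a second fluid with density
$\rho_-\ge0$ and viscosity $\mu_-\ge0$; vacuum means $\rho_-=\mu_-=0$.
Here $S=\mu_\pm(\nabla u+\nabla u^T)$, $n$ is the outer normal of $\Omega(t)$,
$V_n$ is the normal velocity of its boundary, and $[\,\cdot\,]$ is the inner value
minus the outer value. Viscous fluids adhere to each other and to the walls, while
ideal fluids may slip. The surface tension is normalized to one, and the potential
forces are absorbed into the pressure $\pi$. The potential energy and its first
variation are
$$U(\Omega)=P(\Omega)+\int_\Omega W\,dx+\frac q2\int_\Omega N_\Omega\,dx,\qquad
\cH(\Omega)=H+W+qN_\Omega,$$
where $P$ is the perimeter in $D$, $H$ is the sum of the principal curvatures, and
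$N_\Omega(x)=\int_\Omega|x-y|^{-1}dy$.

Put $\T_\ell=\R/2\pi\ell\mathbb{Z}$. Three equilibria $\Omega_0$ are classical, and
each depends on one parameter $\gamma>0$.
\begin{itemize}
\item[(D)] \emph{The charged drop.} $D=\R^3$, $W=0$, $q=15\gamma/(2\pi)$, and
$\Omega_0$ is the unit ball. The number $\gamma$ is the fissility.
\item[(J)] \emph{The jet.} $D=\R^2\times\T_\ell$, $W=q=0$,
$\Omega_0=\{x_1^2+x_2^2<1\}$, and $\gamma=\ell^2$.
\item[(L)] \emph{The inverted layer.}
$D=\T_{\ell_1}\times\T_{\ell_2}\times\,]-b_-,b_+[$, $W=\beta x_3$, $q=0$,
$\Omega_0=\{x_3>0\}$, and $\gamma=\beta\max(\ell_1,\ell_2)^2$. Here $\beta>0$ is
gravity times $\rho_+-\rho_-$.
\end{itemize}

\noindent{\bf Theorem 0.} (\cite{BW,Ray,BP}) \textit{In each of these problems, the
second variation of $U$ at $\Omega_0$, at fixed volume and modulo translations, is
positive if $\gamma<1$ and takes negative values if $\gamma>1$.}
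\vspace{2mm}

The nonlinear theory has been developed on the two sides of the threshold. A positive
second variation gives local minimality of $U$ in $L^1$ \cite{GB,AFM,BC}. A negative
direction gives linear instability for ideal fluids \cite{VR}. Nonlinear instability
of viscous equilibria is proved in \cite{Sol,PS,WT,Wil}, and the long wave instability
of the ideal jet has recently been justified by Shao and Yang \cite{SY}. For viscous
layers with a free top in place of a lid, the stability criteria of
\cite{WT,WTK,JTW} cover every surface tension except the critical one.

At $\gamma=1$ the linearized equation has no exponentially growing solution, and these
methods give no answer. The static picture is understood: other equilibria bifurcate
there \cite{BW,Fr,Wil}, and formal amplitude expansions predict instability
(see, e.g., \cite{Nay}). We know of no proof of stability or instability at
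$\gamma=1$ for any of the three problems. Our aim is to decide this question.

The method comes from Colin and Ohta \cite{CO}, who, building on \cite{oht}, proved
the instability of a standing wave of a Schr\"odinger system exactly at a bifurcation
point. They pair the solution symplectically with the extra element of the kernel.
The time derivative of this pairing is essentially the derivative of the energy along
that element. Below the energy of the standing wave it keeps one sign, since the
higher order term in the kernel direction dominates all the other modes. For a fluid
the pairing is the momentum $\int\rho u\cdot\xi$, where $\xi$ is the neutral
displacement.

There are two obstacles to using this idea for \eqref{eq:main}. First, $U$ has no
Taylor expansion in the energy space, because a set of nearly minimal energy may have
spikes, bubbles and detached droplets. We replace the expansion by two inequalities
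for arbitrary sets of finite perimeter, written in terms of the relative entropy of
Fischer and Hensel \cite{FH}. Second, the kernel has dimension two, four or five. We
choose coordinates adapted to the inertia of the fluid, and we replace the sign
function of \cite{CO} by a vector field of the kind used by Chetaev \cite{Che} and
Palamodov \cite{Pal} in finite dimensions.

\subsection{Notation and Definitions}

From now on, $D$ is any of the three containers above. We allow $q\ne0$ only in
$\R^3$, and $W\neq0$ only in the slab, where $W$ is a smooth function of
$x_3\in[-b_-,b_+]$. Let $\cT$ be the space of all translations in the first two cases,
and of the horizontal ones in the slab. For a set $\Omega$ of finite volume and
perimeter, $\chi$ is its indicator function, $\partial\Omega$ is its reduced boundary
in $D$, and $\rho=\rho_+\chi+\rho_-(1-\chi)$. For a divergence-free field
$\xi\in C_c^\infty(D)$ we put
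$$U'(\Omega)\xi=-\int_{\partial\Omega}n\cdot(\nabla\xi)n
+\int_\Omega\xi\cdot\nabla(W+qN_\Omega).$$
If $\Omega$ is smooth, this equals $\int_{\partial\Omega}\cH(\Omega)\,\xi\cdot n$.
The closure of such fields in $L^2$ is denoted by $L^2_\sigma(D)$. We write
$$K=\frac12\int_D\rho|u|^2,\qquad \mu=\max(\mu_+,\mu_-),\qquad
Q=\frac1{2\mu}\int_D|S|^2.$$
In the ideal case $\mu=0$, it is understood that $S=0$ and $Q=0$.

\begin{definition}\label{def:sol}
Let $E=K+U$ be the energy of given initial data. A \emph{solution} on $[0,T]$ consists
of sets $\Omega(t)$ with $\chi\in C([0,T],L^1)$, a velocity with
$\sqrt\rho\,u\in L^\infty(0,T;L^2)$, a stress $S\in L^2(0,T;L^2)$, and a weakly
measurable family of matrix-valued measures $\cR(t)$, with the following properties.

\noindent(i) For every $f$ that is bounded with all its derivatives,
$\frac d{dt}\int_\Omega f=\int_\Omega(\partial_tf+u\cdot\nabla f)$.
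If $\rho_->0$, then $u(t)\in L^2_\sigma(D)$.

\noindent(ii) For every divergence-free $\xi\in C_c^\infty([0,T]\times D)$,
$$\frac d{dt}\int\rho u\cdot\xi=\int\rho u\cdot\partial_t\xi
+\int(\rho u\otimes u-S):\nabla\xi-U'(\Omega)\xi+\int\nabla\xi:d\cR .$$

\noindent(iii) For almost every $t$,
$$K(t)+U(\Omega(t))+C_*^{-1}|\cR(t)|(D)+\int_0^tQ\le E.$$
The identities (i) and (ii) hold in the sense of distributions, with the given initial
values, and $C_*$ is a fixed large constant.
\end{definition}

Classical solutions of finite energy, with or without vorticity, are solutions with
$\cR=0$. The measure $\cR$ allows for the defects of weak limits, as in the varifold
solutions of Abels \cite{Ab}. The relation between $S$ and $u$ is left out of the
definition because our proofs never use it. By (i), the volume is conserved.

An \emph{equilibrium} is a bounded set $\Omega_0$ whose boundary $\Sigma$ in $D$ is a
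smooth, compact and connected surface on which $\cH(\Omega_0)$ is constant. We only
consider solutions with $|\Omega(0)|=|\Omega_0|$, and we put
$$\dist\Omega=\inf_{\tau\in\cT}|\Omega\,\triangle\,(\Omega_0+\tau)|.$$

\begin{definition}
The equilibrium is \emph{stable} if, given $\varepsilon>0$, there is $\varepsilon'>0$
such that $\dist\Omega(0)<\varepsilon'$ and $E<U(\Omega_0)+\varepsilon'$ imply
$\dist\Omega(t)<\varepsilon$ for every solution and every time. It is \emph{unstable}
if there are $\varepsilon_0>0$, sets $\Omega^a$ converging smoothly to $\Omega_0$ as
$a\to0$, and finite times $T_a$, such that every solution on $[0,T_a]$ starting from
$\Omega^a$ at rest satisfies $\dist\Omega(t)>\varepsilon_0$ at some time.
\end{definition}

The second variation of $U$ at $\Omega_0$ is given by the operator
$$\cL\psi=-\Delta_\Sigma\psi+b\psi+q\int_\Sigma\frac{\psi(y)}{|x-y|}\,dy,\qquad
b=-|\mathrm{II}|^2+\partial_n(W+qN_{\Omega_0}),$$
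where $\mathrm{II}$ is the second fundamental form. We consider
$\dual{\cL\psi}{\psi}$ on the space $H^1_*$ of functions in $H^1(\Sigma)$ with zero
mean. Its kernel contains $\{e\cdot n:e\in\cT\}$, whose dimension we call $m_0$. Let
$m+m_0$ be the largest dimension of a subspace on which the form is nonpositive.
A Lyapunov--Schmidt reduction (Lemma \ref{lem:ls}) gives a family of sets $\Omega_s$
for small $s\in\R^m$, and we define the \emph{reduced energy} by
$$w(s)=U(\Omega_s)-U(\Omega_0).$$

\subsection{Main Results}

The notion of instability above is not vacuous, for the following reason.

\begin{proposition}\label{prop:ex}
For every bounded set with smooth compact boundary in $D$, there is a solution on
$[0,\infty[$ starting from that set at rest. If $\rho_-,\mu_+,\mu_->0$, it can be
chosen so that $S=\mu_\pm(\nabla u+\nabla u^T)$.
\end{proposition}

Our first theorem classifies the three classical equilibria for all values of the
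parameter and all densities and viscosities.

\begin{theorem}\label{thm1}
In each of the problems {\rm(D)}, {\rm(J)} and {\rm(L)}, the equilibrium $\Omega_0$ is
stable if $\gamma<1$ and unstable if $\gamma\ge1$. For $\gamma=1$, the conclusions of
Theorem \ref{thm4} hold with $k=3$ in {\rm(D)} and $k=4$ in {\rm(J)} and {\rm(L)}.
\end{theorem}

It is deduced from three statements about a general equilibrium.

\begin{theorem}\label{thm2}
If $m=0$, or if $w$ has a strict local minimum at $0$, then $\Omega_0$ is stable.
\end{theorem}

\begin{theorem}\label{thm3}
If $\dual{\cL\psi}{\psi}<0$ for some $\psi\in H^1_*$, then $\Omega_0$ is unstable.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\cL\ge0$ on $H^1_*$ and $m\ge1$. Assume that $w(s)=w_k(s)+O(|s|^{k+1})$, where
$w_k$ is a homogeneous polynomial of degree $k\ge3$ which takes a negative value and
has no critical point other than $0$. Then $\Omega_0$ is unstable. More precisely,
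there are $\varepsilon_0,C,c>0$ with the following properties.

\noindent{\rm(1)} If a solution has $\delta:=U(\Omega_0)-E>0$ and satisfies
$\dist\Omega(t)\le\varepsilon_0$ on $[0,T]$, then
$$T\le C\delta^{\frac1k-\frac12}\quad\text{if }\mu=0,\qquad
T\le C\delta^{\frac2k-1}\quad\text{if }\mu>0.$$

\noindent{\rm(2)} Fix $s^*$ with $w_k(s^*)<0$. For small $a>0$, every solution
starting from $\Omega_{as^*}$ at rest has $ca^k\le\delta\le Ca^k$ and satisfies
$\dist\Omega(t)\le Ca$ for $t\le ca^{1-k/2}$.
\end{theorem}

\begin{remark}
For ideal fluids at $\gamma=1$, a suitable deformation of amplitude $a$ therefore
reaches a fixed size at a time of exact order $a^{-1/2}$ for the drop, and $a^{-1}$ for
the jet and the layer. No symmetry of the solution is assumed in (1).
\end{remark}

\begin{remark}
A form without nonzero critical points is either positive definite or takes a negative
value. So, when $\cL\ge0$, Theorems \ref{thm2} and \ref{thm4} decide every case in
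which the leading form of $w$ has no nonzero critical point. For $m=1$ this includes
every degeneracy of finite order. The case $m=0$ of Theorem \ref{thm2} is the usual
energy argument combined with minimality results such as \cite{GB,AFM,BC}, and we
claim no novelty for it.
\end{remark}

\begin{remark}
A classical solution either leaves the neighborhood or loses its regularity before the
time in (1); we do not say which. We do not treat conducting drops, equilibria with
contact lines, or the layer with two free surfaces of \cite{WT,WTK,JTW}.
\end{remark}

Section \ref{sect2} contains the spectral facts on $\cL$ and the construction of
$\Omega_s$. In Section \ref{sect3} we state a finite dimensional description of the
motion and derive Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} from it. That
description is proved in Section \ref{sect4}. Theorem \ref{thm1} and Proposition
\ref{prop:ex} are proved in Sections \ref{sect5} and \ref{sect6}.

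\section{Linearized Operator}\label{sect2}

Put $D^+=\Omega_0$ and $D^-=D\setminus\overline{\Omega_0}$. For $\psi\in H^1_*$, let
$\phi^\pm$ be the solutions with finite Dirichlet integral of the Neumann problems
\begin{equation}\label{neu}
\int_{D^\pm}\nabla\phi^\pm\cdot\nabla\varphi=\pm\int_\Sigma\psi\varphi
\quad\text{whenever }\nabla\varphi\in L^2(D^\pm).
\end{equation}
They are the potentials of the flow with normal velocity $\psi$. If $\psi$ is smooth,
they are bounded with all their derivatives, and we extend them across $\Sigma$ to
functions on $D$ with the same property and with gradients in $L^2(D)$. We put
$f_\psi=\rho_+\phi^+-\rho_-\phi^-$. The kinetic energy defines the inner product
$$(\psi,\tilde\psi)_\rho=\sum_\pm\rho_\pm\int_{D^\pm}
\nabla\phi^\pm\cdot\nabla\tilde\phi^\pm=\int_\Sigma f_\psi\tilde\psi .$$

\begin{lemma}\label{lem:spec}
Let $m'=m+m_0$. There are smooth $\psi_1,\dots,\psi_{m'}\in H^1_*$, numbers
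$\Lambda_1\le\dots\le\Lambda_m\le0$ and vectors $e_1,\dots,e_{m_0}\in\cT$ such that,
with $f_0=1$ and $f_j=f_{\psi_j}$, the following hold.

\noindent{\rm(1)} $\int_\Sigma f_i\psi_j=\delta_{ij}$ for $0\le i\le m'$ and
$1\le j\le m'$.

\noindent{\rm(2)} $\cL\psi_j-\Lambda_jf_j$ is constant on $\Sigma$ for $j\le m$, and
$\psi_{m+i}=e_i\cdot n$.

\noindent{\rm(3)} $\dual{\cL\psi}\psi>0$ if $\psi\in H^1(\Sigma)\setminus\{0\}$ and
$\int_\Sigma f_j\psi=0$ for $0\le j\le m'$.
\end{lemma}

\begin{proof}
The norm of $(\cdot,\cdot)_\rho$ is weaker than the $L^2$ norm. By G\aa rding's
inequality and the compactness of $H^1\subset L^2$, the form
$\dual{\cL\psi}\psi+C(\psi,\psi)_\rho$ is coercive on $H^1_*$ for large $C$. Hence
$\cL$ has a complete system of eigenfunctions relative to $(\cdot,\cdot)_\rho$, with
eigenvalues tending to $+\infty$. They are smooth by elliptic regularity. We take an
orthonormal system for the nonpositive eigenvalues, with the translation modes last.
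\end{proof}

We define the moments
$$M_j(\Omega)=\int_\Omega f_j-\int_{\Omega_0}f_j,\qquad 0\le j\le m'.$$
A set is called \emph{centered} if $M_j(\Omega)=0$ for $j=0$ and for $j>m$. Its
\emph{coordinate} is then $s=(M_1(\Omega),\dots,M_m(\Omega))$.

\begin{lemma}\label{lem:ls}
For small $s\in\R^m$ there are a centered set $\Omega_s$ with coordinate $s$ and
numbers $\lambda_j(s)$, depending smoothly on $s$, such that
\begin{equation}\label{ls}
\cH(\Omega_s)=\sum_{j=0}^{m'}\lambda_j(s)f_j\quad\text{on }\Sigma_s:=\partial\Omega_s .
\end{equation}
The surface $\Sigma_s$ is a smooth normal graph over $\Sigma$ of height
$\sum_j s_j\psi_j+O(|s|^2)$. Moreover,
$$\nabla w=(\lambda_1,\dots,\lambda_m),\qquad
\nabla^2w(0)=\mathrm{diag}(\Lambda_j),\qquad
|\lambda_j|\le C|\nabla w|\quad(1\le j\le m').$$
\end{lemma}

\begin{proof}
We solve \eqref{ls} and the moment conditions for the height $h\in C^{2,\alpha}(\Sigma)$
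and for $\lambda$. These equations are smooth in $h$; for the Coulomb term this is seen
by pulling the integral back to $\Omega_0$. Their linearization is
$$(h,\lambda)\mapsto\Big(\cL h-\sum_j\lambda_jf_j,\ \Big(\int_\Sigma f_jh\Big)_j\Big).$$
It is Fredholm of index zero, and it is injective by Lemma \ref{lem:spec} (3) and (1).
The implicit function theorem and elliptic regularity give the family. By Lemma
\ref{lem:spec} (2), at $s=0$ we have $\partial_jh=\psi_j$ and
$\partial_j\lambda_i=\Lambda_j\delta_{ij}$ for $i\ge1$.

Let $v_j$ be the normal velocity of $\Sigma_s$ with respect to $s_j$. Differentiating
the moment conditions gives
\begin{equation}\label{fv}
\int_{\Sigma_s}f_iv_j=\delta_{ij},\qquad 0\le i\le m',\quad 1\le j\le m.
\end{equation}
Hence $\partial_jw=\int_{\Sigma_s}\cH v_j=\lambda_j$. Finally, translation invariance
gives $\int_{\Sigma_s}\cH\,e_i\cdot n=0$, and $\int_{\Sigma_s}e_i\cdot n=0$. By
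\eqref{ls} and Lemma \ref{lem:spec} (1), it follows that
$|\lambda_{m+i}|\le C|s|\max_{j\ge1}|\lambda_j|$. This proves the last bound.
\end{proof}

The potential flows $\nabla\phi_j^\pm$ of $\psi_j$ jump across $\Sigma$, so they are not
admissible in Definition \ref{def:sol}. We use the following substitutes.

\begin{lemma}\label{lem:xi}
Let $\kappa>0$. For small $s$ there are divergence-free fields $\xi_j(s)$,
$1\le j\le m$, smooth in $(s,x)$ and supported in a fixed compact subset of $D$, with
$$\xi_j(s)\cdot n=v_j\ \text{ on }\Sigma_s,\qquad
\|\xi_j(0)-\nabla\phi_j^\pm\|_{L^2(D^\pm)}\le\kappa .$$
\end{lemma}

\begin{proof}
Since $v_j$ has zero mean and $\Sigma_s$ is connected, $v_j$ times the area form is the
differential of a one-form depending smoothly on $s$. Pull this one-form back by the
nearest point projection and cut it off away from $\Sigma_s$. Its differential is the
flux form of a divergence-free field $\xi_j^0(s)$ with the required normal component.
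By \eqref{neu}, $\nabla\phi_j^\pm$ is the gradient part of $\xi_j^0(0)$ in the Helmholtz
decomposition of $L^2(D^\pm)$. So $\nabla\phi_j^\pm-\xi_j^0(0)$ lies within $\kappa$ of
a divergence-free field $\zeta^\pm\in C_c^\infty(D^\pm)$. We take
$\xi_j=\xi_j^0+\zeta^++\zeta^-$. The added fields vanish on $\Sigma_s$ for small $s$.
\end{proof}

\section{Proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}}\label{sect3}

For a solution we put
$$\delta(t)=U(\Omega_0)-E+\int_0^tQ .$$
The next proposition says that the fluid moves like a particle in the potential $w$.
The errors are controlled by the dissipation and by the energy which is not stored in
$w$.

\begin{proposition}\label{prop:red}
There is $C_0$ such that, for every $\kappa\in\,]0,1]$, there are
$\varepsilon_\kappa,C_\kappa>0$ with the following property. If a solution satisfies
$\dist\Omega(t)\le\varepsilon_\kappa$ on $[0,T]$, there are absolutely continuous
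$s,p:[0,T]\to\R^m$ such that $\Gamma:=-w(s)-\delta(t)\ge0$ and, almost everywhere,
\begin{gather}
C_0^{-1}|s|\le\dist\Omega(t)\le C_0(|s|+\Gamma^{1/2}),\label{r1}\\
|p|+|\dot s|\le C_0\Gamma^{1/2},\qquad|\dot s-p|\le\kappa\Gamma^{1/2},\label{r2}\\
|\dot p+\nabla w(s)|\le C_\kappa\big(\Gamma+|\nabla w(s)|\Gamma^{1/2}+Q^{1/2}\big).
\label{r3}
\end{gather}
If $\Omega(0)=\Omega_{s^0}$ with $s^0$ small, we may take $s(0)=s^0$.
\end{proposition}

We postpone its proof to Section \ref{sect4}. By continuity, \eqref{r1} and the bound
on $|p|$ hold for every $t$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\kappa=1$. As long as $\dist\Omega(t)$ stays below a small fixed number, we have
$w(s)\ge0$ and $w(s)+\Gamma\le E-U(\Omega_0)<\varepsilon'$. Thus $s$ and $\Gamma$ tend
to zero with $\varepsilon'$, uniformly in time, and so does $\dist\Omega(t)$ by
\eqref{r1}. Since $\dist\Omega(t)$ is continuous, the bound persists for all times.
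\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\delta=\delta(0)>0$ and $\dist\Omega(t)\le\varepsilon_0$ on $[0,T]$. The numbers
$\kappa$ and $\varepsilon_0\le\varepsilon_\kappa$ are chosen below. We have
$|s|\le C_0\varepsilon_0$ and
\begin{equation}\label{gap}
0<\delta\le\delta(t)+\Gamma=-w(s)\le C_1|s|^k,
\end{equation}
where $C_1$ depends only on $w$. In particular $s\ne0$. Define
$$V(s)=s-\theta|s|^{2-k}\nabla w_k(s),\qquad \cA=V(s)\cdot p,$$
where $\theta>0$ is so small that $|\nabla V-I|\le1/2$. This is possible because $V$ is
homogeneous of degree one. By Euler's identity,
$$-V\cdot\nabla w=-kw+\theta|s|^{2-k}|\nabla w_k|^2+O(|s|^{k+1}).$$
Since $w(s)<0$ and $\nabla w_k$ does not vanish on the unit sphere, this is at least
$c_1|s|^k$ for small $s$, with $c_1>0$ depending only on $w$. Next,
$(\nabla V\,p)\cdot p\ge0$, so \eqref{r2} and \eqref{gap} give
$$(\nabla V\,\dot s)\cdot p\ge-2\kappa C_0\Gamma\ge-2\kappa C_0C_1|s|^k .$$
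We fix $\kappa$ with $2\kappa C_0C_1\le c_1/4$. By \eqref{r3} and \eqref{gap},
$$|V\cdot(\dot p+\nabla w)|\le C\big(|s|^{k+1}+|s|^{3k/2}+|s|Q^{1/2}\big).$$
For small $\varepsilon_0$ we conclude that
\begin{equation}\label{lyap}
\dot{\cA}\ge\frac{c_1}2|s|^k-C|s|Q^{1/2},\qquad|\cA|\le C|s|^{1+k/2}.
\end{equation}

If $\mu=0$, then \eqref{gap} and \eqref{lyap} give
$\dot{\cA}\ge c\max(\delta,|\cA|^{2k/(k+2)})$. The exponent is larger than one, so
$$T\le\int_{\R}\frac{dA}{c\max(\delta,|A|^{2k/(k+2)})}=C\delta^{\frac1k-\frac12}.$$
If $\mu>0$, we use $\dot\delta=Q$ and $\delta(t)\le C_1|s|^k$ to write
$$C|s|Q^{1/2}\le\frac{c_1}4|s|^k+C'|s|^{2-k}Q
\le\frac{c_1}4|s|^k+C''\frac d{dt}\delta(t)^{2/k}.$$
Then $\cB=\cA+C''\delta(t)^{2/k}$ satisfies $\dot{\cB}\ge c_1|s|^k/4$ and
$|\cB|\le C|s|^2$. Hence $\dot{\cB}\ge c\max(\delta,|\cB|^{k/2})$, and the same
integration gives $T\le C\delta^{2/k-1}$. This proves (1).

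For the data in (2), $\delta=-w(as^*)$ is comparable to $a^k$. By \eqref{r2} and
\eqref{gap}, $|\dot s|\le C|s|^{k/2}$ as long as $\dist\Omega(t)\le\varepsilon_0$. Thus
$|s|\le2a|s^*|$ for $t\le ca^{1-k/2}$, and \eqref{r1} gives $\dist\Omega(t)\le Ca$ on
that interval. Instability follows by applying (1) to these data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\Lambda_1<0$. Write $s=(s',s'')$ and $p=(p',p'')$, where the first group of
components corresponds to the negative $\Lambda_j$. Start from $\Omega_{(a,0,\dots,0)}$
at rest. Then $\delta(0)\ge ca^2$ and $\Gamma(0)=0$, so $p(0)=0$. Suppose that
$\dist\Omega(t)\le\varepsilon_0$ on $[0,T]$. Let $[0,T']\subset[0,T]$ be the largest
interval on which $|s''|\le R|s'|$, where $R$ is chosen below.

If $\varepsilon_0$ is small in terms of $R$, Lemma \ref{lem:ls} gives on $[0,T']$
$$\delta(t)+\Gamma\le|\Lambda_1||s'|^2,\qquad -s'\cdot\nabla_{s'}w\ge c|s'|^2 .$$
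In particular $s'\ne0$. Here and below, the constants do not depend on $R$. We fix
$\kappa$ small, and then reduce $\varepsilon_0$. By \eqref{r2} and \eqref{r3},
$$\frac d{dt}(s'\cdot p')\ge(c-\kappa C_0|\Lambda_1|)|s'|^2
-C|s'|\big(|s||s'|+Q^{1/2}\big)\ge\frac c2|s'|^2-C_1Q .$$
Thus $\cB=s'\cdot p'+C_1\delta(t)$ satisfies
$$\dot{\cB}\ge\frac c2|s'|^2,\qquad 0<C_1\delta(0)\le\cB\le C|s'|^2 .$$
It follows that $|s'|\le C\dot{\cB}\cB^{-1/2}$, and so
$$|s''(t)|\le C\int_0^t|s'|\le C\cB(t)^{1/2}\le C_2|s'(t)|.$$
With $R=2C_2$ we obtain $T'=T$. Finally, $\cB$ is bounded, $\dot{\cB}\ge c\cB$ and
$\cB(0)\ge ca^2$. Therefore $T\le C|\log a|$.
\end{proof}

\section{Proof of Proposition \ref{prop:red}}\label{sect4}

\subsection{Relative Entropy}

Let $d_s$ be the signed distance to $\Sigma_s$, negative in $\Omega_s$. Fix $r_0>0$ such
that, for all small $s$, the tube $\{|d_s|\le2r_0\}$ is a compact subset of $D$ on which
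$d_s$ is smooth. Put $\eta=\vartheta(d_s)\nabla d_s$, where
$\vartheta\in C_c^\infty(]-2r_0,2r_0[)$, $0\le\vartheta\le1$, and $\vartheta=1$ on
$[-r_0,r_0]$. For a set $\Omega$ of finite perimeter we put
$\omega=\chi-\chi_{\Omega_s}$ and, following \cite{FH},
$$\cE_1=\int_{\partial\Omega}(1-n\cdot\eta),\qquad
\cE_2=\int_D|\omega|\min(|d_s|,r_0),\qquad\cE=\cE_1+\cE_2 .$$
We have $|n-\eta|^2\le2(1-n\cdot\eta)$.

For $0<r\le r_0$ we describe the tube $\{|d_s|<r\}$ by coordinates
$(y,z)\in\Sigma\times\,]-r,r[$. Here $z=d_s$, and $y$ labels the nearest point of the
graph $\Sigma_s$. The Euclidean metric is $dz^2$ plus a metric on $\Sigma$ which agrees
with the given one up to a factor $1+O(|s|+r)$. We define
$$h(y)=\int_{-r}^r\omega(y,z)\,dz,\qquad\nu_r=\int_{|d_s|>r}|\omega| .$$
We call $y$ \emph{good} if $\chi(y,\cdot)$ is nonincreasing on $]-r,r[$. In that case
it is the indicator function of $\{z<h(y)\}$.

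\begin{lemma}\label{lem:el}
Let $\|\omega\|_{L^1}\le1$. The following hold uniformly for small $s$.

\noindent{\rm(1)} $\|h\|_{L^2}^2+\|\omega\|_{L^1}^2\le C\cE_2$. If $F=0$ on $\Sigma_s$,
then $|\int\omega F|\le C\|F\|_{W^{1,\infty}}\cE_2$.

\noindent{\rm(2)} $\nu_r\le C_r\|\omega\|_{L^1}^{1/3}\cE$.

\noindent{\rm(3)} If $D=\R^3$ and $\sigma_h$ is the measure on $\Sigma_s$ with density
$h$, then
$$\|\omega-\sigma_h\|_{\dot H^{-1}}\le C\big(r^{1/2}\cE_2^{1/2}+\nu_r^{5/6}\big),
\qquad\|\omega\|_{\dot H^{-1}}^2\le C\cE_2 .$$

\noindent{\rm(4)} The points that are not good have total area at most $C\cE_1$.
Moreover, for every continuous tangent field $X\in H^1(\Sigma)$ with $|X|<1$,
\begin{equation}\label{dualineq}
-\int_\Sigma h\dv X\le(1+C|s|+Cr)\cE_1+\int_\Sigma\Big(1-\sqrt{1-|X|^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
(1) Put $\bar h(y)=\int_{-r}^r|\omega|\,dz$. A set $I\subset\R$ satisfies
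$|I|^2\le4\int_I|z|\,dz$, so $\|\bar h\|_{L^2}^2\le C\cE_2$. Also
$\nu_{r_0}\le\min(1,\cE_2/r_0)$. This gives the first bound. The second follows from
$|F|\le C\|F\|_{W^{1,\infty}}\min(|d_s|,r_0)$.

(2) Let $\zeta$ be a smooth function of $d_s$ with values in $[0,1]$, equal to $0$ for
$|d_s|\le r/2$ and to $1$ for $|d_s|\ge r$. By the divergence theorem,
$$\int_{\partial\Omega}\zeta\le\cE_1+\int_{\partial\Omega}\zeta\,n\cdot\eta
=\cE_1+\int\omega\dv(\zeta\eta)\le C_r\cE .$$
Hence $\|\zeta\omega\|_{BV}\le C_r\cE$. H\"older's inequality and the embedding
$BV(D)\subset L^{3/2}(D)$ give
$\nu_r\le\|\omega\|_{L^1}^{1/3}\|\zeta\omega\|_{L^{3/2}}\le C_r\|\omega\|_{L^1}^{1/3}\cE$.

(3) Let $\|\nabla\varphi\|_{L^2}=1$, $\varphi\in C_c^\infty(\R^3)$. The region
$|d_s|>r$ contributes at most $C\nu_r^{5/6}$ to $\int\omega\varphi$, by Sobolev's
inequality. In the tube,
$|\varphi(y,z)-\varphi(y,0)|\le r^{1/2}\|\partial_z\varphi(y,\cdot)\|_{L^2}$, and the
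volume element is $1+O(r)$ times $dz$ times the area element of $\Sigma_s$. With the
trace inequality, the contribution of the tube differs from $\int\varphi\,d\sigma_h$ by
at most $Cr^{1/2}\|\bar h\|_{L^2}$. For the second bound take $r=r_0$ and use
$\|\sigma_h\|_{\dot H^{-1}}\le C\|h\|_{L^2}$.

(4) Let $(D_y\chi,D_z\chi)$ be the derivative of $\chi$ for the product metric on
$\Sigma\times\,]-r,r[$, and put $\tilde{\cE}=\int(|D\chi|+D_z\chi)$. For $\lambda\ge1$
and real $\alpha,\alpha'$ we have
$$\sqrt{\lambda^2\alpha^2+\alpha'^2}+\alpha'
\le\lambda^2\big(\sqrt{\alpha^2+\alpha'^2}+\alpha'\big).$$
Comparing the two metrics thus gives $\tilde{\cE}\le(1+C|s|+Cr)\cE_1$. On a fiber that
is not good, the positive variation of $\chi(y,\cdot)$ is at least one. Since
$2(D_z\chi)^+\le|D\chi|+D_z\chi$, slicing \cite[Section 3.11]{AFP} bounds the area of
such fibers by $\tilde{\cE}/2$. Next, by the Cauchy--Schwarz inequality,
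$$X\cdot D_y\chi\le|D\chi|+D_z\chi-\Big(1-\sqrt{1-|X|^2}\Big)D_z\chi .$$
For smooth $X$, the integral of the left side is $-\int h\dv X$. The integral of
$-D_z\chi$ along each fiber is at most one. This proves \eqref{dualineq} for smooth
$X$, and the general case follows by approximation.
\end{proof}

\subsection{Energy and First Variation}

The next two lemmas take the place of the Taylor expansions in \cite{CO}.

\begin{lemma}\label{lem:co}
There are $c,\varepsilon>0$ such that every centered set $\Omega$ with coordinate $s$
and $|\Omega\,\triangle\,\Omega_0|\le\varepsilon$ satisfies
$U(\Omega)\ge U(\Omega_s)+c\,\cE$.
\end{lemma}

\begin{proof}
We have $P(\Omega)-P(\Omega_s)=\cE_1+\int\omega\dv\eta$, and $\int\omega f_j=0$ for all
$j$. Hence
\begin{equation}\label{id}
U(\Omega)-U(\Omega_s)=\cE_1+\int\omega F+2\pi q\|\omega\|_{\dot H^{-1}}^2,
\end{equation}
where $F=\dv\eta+W+qN_{\Omega_s}-\sum_j\lambda_jf_j$. This function is bounded in
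$C^{1,1}$, and it vanishes on $\Sigma_s$ by \eqref{ls}. Thus
$F(y,z)=b_s(y)z+O(z^2)$, and $b_s\to b$ uniformly as $s\to0$.

Suppose the lemma is false. Then there is a sequence of centered sets, whose index we
omit, with $s\to0$, $\|\omega\|_{L^1}\to0$, $\cE>0$ and
\begin{equation}\label{contra}
U(\Omega)-U(\Omega_s)\le o(\cE).
\end{equation}
By \eqref{id} and Lemma \ref{lem:el} (1), (3), we have $\cE\le C\cE_2\to0$. By Lemma
\ref{lem:el} (2), we can let $r\to0$ so slowly that $\nu_r=o(\cE)$. Along a subsequence,
$$g_\cE:=h/\cE^{1/2}\rightharpoonup g\ \text{ in }L^2(\Sigma),\qquad
\cE_1/\cE\to\alpha\in[0,1].$$
Dividing $\int\omega f_j=0$ by $\cE^{1/2}$ gives $\int_\Sigma f_jg=0$ for
$0\le j\le m'$. Applying \eqref{dualineq} to $\cE^{1/2}X$, with $X$ smooth and fixed,
gives $-\int g\dv X\le\alpha+\frac12\int|X|^2$. Therefore $g\in H^1(\Sigma)$ and
\begin{equation}\label{grad}
\tfrac12\|\nabla g\|_{L^2}^2\le\alpha .
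\end{equation}

We claim that $g_\cE\to g$ strongly in $L^2$. Fix $R>0$ and a smooth $\tilde g$ with
zero mean. Let $c_\cE\to0$ be the mean of $g_\cE$, and solve
$-\Delta_\Sigma\varphi=g_\cE-c_\cE-\tilde g$. Since $|h|\le r$, the field
$X=R\cE^{1/2}\nabla\varphi$ tends to zero uniformly, by the $W^{2,p}$ estimate. So
\eqref{dualineq} applies and yields
$$R\int_\Sigma g_\cE(g_\cE-c_\cE-\tilde g)\le1+o(1)+R^2\|\nabla\varphi\|_{L^2}^2 .$$
By compactness, $\lim\|\nabla\varphi\|_{L^2}\le C\|g-\tilde g\|_{L^2}$. We pass to the
limit and then let $\tilde g\to g$. This gives
$R(\limsup\|g_\cE\|_{L^2}^2-\|g\|_{L^2}^2)\le1$. As $R$ is arbitrary, the claim follows.

On a good fiber, $\int\omega z\,dz=\int|\omega z|\,dz=h^2/2$. On the other fibers these
three quantities are $O(r^2)$, and by Lemma \ref{lem:el} (4) they contribute $o(\cE)$.
Using also $\nu_r=o(\cE)$ and Lemma \ref{lem:el} (3), we obtain
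$$\frac{\cE_2}{\cE}\to\frac12\int_\Sigma g^2,\qquad
\frac1\cE\int\omega F\to\frac12\int_\Sigma bg^2,$$
and, if $q\ne0$,
$$\frac{4\pi}\cE\|\omega\|_{\dot H^{-1}}^2\to
\int_\Sigma\int_\Sigma\frac{g(x)g(y)}{|x-y|}.$$
Now \eqref{id} and \eqref{contra} give
$$\big(\alpha-\tfrac12\|\nabla g\|_{L^2}^2\big)+\tfrac12\dual{\cL g}g\le0 .$$
By \eqref{grad} and Lemma \ref{lem:spec} (3), $g=0$ and $\alpha=0$. This contradicts
$\alpha+\frac12\int g^2=\lim(\cE_1+\cE_2)/\cE=1$.
\end{proof}

\begin{lemma}\label{lem:fv}
Let $\xi_j$ be as in Lemma \ref{lem:xi}. Every centered set $\Omega$ with coordinate $s$
and with $|\Omega\,\triangle\,\Omega_0|$ small satisfies
$$|U'(\Omega)\xi_j(s)-\partial_jw(s)|\le C_\kappa\big(\cE+|\nabla w(s)|\cE^{1/2}\big).$$
\end{lemma}

\begin{proof}
Fix $s$, write $\xi=\xi_j(s)$ and $\lambda_i=\lambda_i(s)$, and define
$$\Phi(\Omega)=U'(\Omega)\xi-\sum_{i\ge1}\lambda_i\int_\Omega\xi\cdot\nabla f_i .$$
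Then $\Phi(\Omega_s)=0$ by \eqref{ls}. We first show that there is a function $G$,
bounded in $W^{1,\infty}$ uniformly in $s$, such that
\begin{equation}\label{Phi}
\Phi(\Omega)=\int\omega G+O(\cE)
\end{equation}
for all sets with $\|\omega\|_{L^1}\le1$, centered or not.

Let $B$ be the symmetric part of $\nabla\xi$, and put
$Y=(\eta\cdot B\eta)\eta-2B\eta$. Then
$$-n\cdot Bn=n\cdot Y-(n-\eta)\cdot B(n-\eta)+(\eta\cdot B\eta)(1-n\cdot\eta).$$
So the surface term in $U'(\Omega)\xi$ equals $\int_\Omega\dv Y+O(\cE_1)$, and the error
is zero for $\Omega=\Omega_s$. The terms containing $W$ and $f_i$ are linear in $\chi$.
For the Coulomb term, put $N_\omega=|x|^{-1}*\omega$. Then
\begin{align*}
\int_\Omega\xi\cdot\nabla N_\Omega-\int_{\Omega_s}\xi\cdot\nabla N_{\Omega_s}
&=\int\omega\Big(\xi\cdot\nabla N_{\Omega_s}
+\int_{\Sigma_s}\frac{v_j(y)\,dy}{|x-y|}\Big)\\
&\quad+\int\omega\,\xi\cdot\nabla N_\omega .
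\end{align*}
The function in parentheses is bounded and Lipschitz. Since $-\Delta N_\omega=4\pi\omega$
and $\dv\xi=0$, the last integral equals
$\frac1{4\pi}\int\nabla N_\omega\cdot B\nabla N_\omega$. It is $O(\cE_2)$ by Lemma
\ref{lem:el} (3). This proves \eqref{Phi}.

Next we determine $G$ on $\Sigma_s$. Let $\cL_s$ be the linearization of
$\cH-\sum_i\lambda_if_i$ under normal displacements of $\Sigma_s$, with the $\lambda_i$
fixed. It has the same form as $\cL$, with $b_s$ in place of $b$, so it is symmetric.
Apply \eqref{Phi} to the normal graph of height $\epsilon\psi$ over $\Sigma_s$, where
$\psi$ is smooth. For this set $\cE=O(\epsilon^2)$, and
$$\Phi=\int_{\partial\Omega}\Big(\cH-\sum_{i\ge0}\lambda_if_i\Big)\xi\cdot n=\epsilon\int_{\Sigma_s}(\cL_s\psi)v_j+O(\epsilon^2).$$
Hence $G=\cL_sv_j$ on $\Sigma_s$. Differentiating \eqref{ls} with respect to $s_j$ gives
$\cL_sv_j=\sum_i(\partial_j\lambda_i)f_i$.

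Now let $\Omega$ be centered with coordinate $s$. Then $\int\omega f_i=0$ for all $i$,
and Lemma \ref{lem:el} (1) gives
$$\int\omega G=\int\omega\Big(G-\sum_i(\partial_j\lambda_i)f_i\Big)=O(\cE_2).$$
Thus $\Phi(\Omega)=O(\cE)$. Finally,
$\int_\Omega\xi\cdot\nabla f_i=\delta_{ij}+O(\cE^{1/2})$ by \eqref{fv} and Lemma
\ref{lem:el} (1). The assertion follows from the properties of $\lambda_i$ in Lemma
\ref{lem:ls}.
\end{proof}

\subsection{Modulation}

\begin{proof}[Proof of Proposition \ref{prop:red}]
By Lemma \ref{lem:spec},
\begin{equation}\label{tr}
\int_{\Omega_0}e_i\cdot\nabla f_j=\int_\Sigma f_j\psi_{m+i}=\delta_{j,m+i}.
\end{equation}
The inverse function theorem therefore shows that a set $\Omega$ with the right volume
and with $|\Omega\,\triangle\,\Omega_0|$ small is centered by a unique small translation
in the span of the $e_i$. Its length is at most $C|\Omega\,\triangle\,\Omega_0|$.

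Conversely, if $\Omega$ is centered and $|\Omega\,\triangle\,\Omega_0|$ is small, then
\begin{equation}\label{cen}
|\Omega\,\triangle\,\Omega_0|\le C\dist\Omega .
\end{equation}
Indeed, an optimal translate $\Omega_0+\tau$ is close to $\Omega_0$. Modulo the
translations that fix $\Omega_0$, we may take $\tau$ small and in the span of the $e_i$.
Then \eqref{tr} gives
$|\tau|\le C\max_{j>m}|M_j(\Omega_0+\tau)|\le C\dist\Omega$, which implies \eqref{cen}.

By Definition \ref{def:sol} (i), the moments of any fixed translate of $\Omega(t)$ are
Lipschitz in $t$. So, by continuation, there is a Lipschitz curve $\tau(t)\in\cT$, with
$\dot\tau$ in the span of the $e_i$, such that $\Omega(t)-\tau(t)$ is centered and
satisfies \eqref{cen} on $[0,T]$. From now on, $\Omega$, $\rho$ and $u$ denote the
translated objects. Let $s(t)$ be the coordinate of $\Omega(t)$, and put
$$p_j=\int\rho u\cdot\xi_j(s),\qquad 1\le j\le m.$$
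By mollification in time, (i) and (ii) remain valid for test functions that are only
Lipschitz in $t$. In particular $p$ is absolutely continuous, after a change on a null
set.

By (iii) and Lemma \ref{lem:co}, for almost every $t$,
\begin{equation}\label{Gam}
\Gamma=E-\int_0^tQ-U(\Omega_s)\ge K+C_*^{-1}|\cR|(D)+c\,\cE .
\end{equation}
Together with \eqref{cen} and Lemma \ref{lem:el} (1), this proves $\Gamma\ge0$ and
\eqref{r1}.

Next, (i) gives $\frac d{dt}M_j=\int_\Omega(u-\dot\tau)\cdot\nabla f_j$. For $j>m$ the
left side is zero, so $|\dot\tau|\le CK^{1/2}$ by \eqref{tr}. For $1\le j\le m$, again by
\eqref{tr},
$$\dot s_j=\int_\Omega u\cdot\nabla f_j+O(\varepsilon_\kappa K^{1/2}),\qquad
|\dot s|\le CK^{1/2}.$$
If $\rho_->0$, then $\int_Du\cdot\nabla\phi_j^-=0$. In all cases, therefore,
$$\int_\Omega u\cdot\nabla f_j=\int\rho u\cdot Z_j,\qquad
Z_j=\chi\nabla\phi_j^++(1-\chi)\nabla\phi_j^- .$$
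By Lemma \ref{lem:xi} and \eqref{cen},
$\int\rho|Z_j-\xi_j(s)|^2\le C\kappa^2+C_\kappa\varepsilon_\kappa$. For small
$\varepsilon_\kappa$ we obtain $|\dot s-p|\le C\kappa K^{1/2}$, with $C$ independent of
$\kappa$. After renaming $\kappa$, this and \eqref{Gam} give \eqref{r2}.

Finally, we use the field $\xi_j(s(t),x-\tau(t))$ in (ii). The term containing its time
derivative is bounded by $C_\kappa(|\dot s|+|\dot\tau|)K^{1/2}$, hence by $C_\kappa K$.
Thus
$$|\dot p_j+U'(\Omega)\xi_j(s)|\le C_\kappa\big(K+|\cR|(D)+Q^{1/2}\big).$$
Lemma \ref{lem:fv} and \eqref{Gam} now give \eqref{r3}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect5}

We begin with the eigenvalues of $\cL$ on $H^1_*$. In (D), on the spherical harmonics of
degree $l\ge1$, the eigenvalue is
$$l(l+1)-2-\frac{4\pi q}3+\frac{4\pi q}{2l+1}
=(l-1)\Big(l+2-\frac{20\gamma}{2l+1}\Big).$$
In (J) and (L), the eigenvalues are respectively
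$$j_1^2+j_2^2/\ell^2-1,\qquad j_1^2/\ell_1^2+j_2^2/\ell_2^2-\beta,\qquad
(j_1,j_2)\in\mathbb{Z}^2\setminus\{0\}.$$
The modes $l=1$ in (D) and $(\pm1,0)$ in (J) are translations. So $m=0$ for $\gamma<1$,
and there is a negative eigenvalue for $\gamma>1$. Theorems \ref{thm2} and \ref{thm3}
settle these two cases.

Let $\gamma=1$. Then $\cL\ge0$, and $w=w_3+w_4+O(|s|^5)$ with $w_k$ homogeneous of
degree $k$. By symmetry, $\psi_1,\dots,\psi_m$ span the harmonics of degree two in (D),
the functions $\cos x_3$ and $\sin x_3$ in (J), and the first nonconstant eigenfunctions
of the Laplacian in (L). It remains to check the hypothesis of Theorem \ref{thm4}, for
which trial sets suffice.

\begin{lemma}\label{lem:trial}
For each small $s$, let $\Omega^s$ be a set of volume $|\Omega_0|$ bounded by a normal
graph of height $\sum_js_j\psi_j+O(|s|^2)$.

\noindent{\rm(1)} If $U(\Omega^s)-U(\Omega_0)=u_3(s)+O(|s|^4)$ for a cubic form $u_3$,
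then $w_3=u_3$.

\noindent{\rm(2)} If $U(\Omega^s)-U(\Omega_0)\le-c|s|^4$, then $w_3=0$ and
$w_4\le-c|s|^4$.
\end{lemma}

\begin{proof}
After a translation of size $O(|s|^2)$, the set $\Omega^s$ is centered with coordinate
$s+O(|s|^2)$. By Lemma \ref{lem:co},
$$w\big(s+O(|s|^2)\big)\le U(\Omega^s)-U(\Omega_0).$$
In case (1) this gives $w_3\le u_3$, and equality follows because both forms are odd.
In case (2) we get $w_3=0$ in the same way. The left side is then
$w_4(s)+O(|s|^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $\gamma=1$]
\emph{The drop.} We use the ellipsoids $e^A\Omega_0$, where $A$ is symmetric and
traceless. Their heights are $y\cdot Ay+O(|A|^2)$, so $A$ is a linear function of $s$.
Let $\langle\cdot\rangle$ be the mean over $y$ in the unit sphere. The Coulomb energy of
the ball is $8\pi$, and the autocorrelation of the ball is radial. Hence
$$U(e^A\Omega_0)=4\pi\langle|e^{-A}y|\rangle+8\pi\langle|e^Ay|^{-1}\rangle .$$
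Put $a_j=y\cdot A^jy$ and $t_j=\tr A^j$. Up to $O(|A|^4)$,
\begin{align*}
|e^{-A}y|&=1-a_1+\big(a_2-\tfrac12a_1^2\big)
+\big(-\tfrac23a_3+a_1a_2-\tfrac12a_1^3\big),\\
|e^Ay|^{-1}&=1-a_1+\big(-a_2+\tfrac32a_1^2\big)
+\big(-\tfrac23a_3+3a_1a_2-\tfrac52a_1^3\big).
\end{align*}
We have $\langle a_j\rangle=t_j/3$, $\langle a_1^2\rangle=2t_2/15$,
$\langle a_1a_2\rangle=2t_3/15$ and $\langle a_1^3\rangle=8t_3/105$. Therefore
\begin{align*}
U(e^A\Omega_0)-U(\Omega_0)
&=4\pi\Big(\frac{4t_2}{15}-\frac{8t_3}{63}\Big)
+8\pi\Big(-\frac{2t_2}{15}-\frac{4t_3}{315}\Big)+O(|A|^4)\\
&=-\frac{64\pi}{105}\tr A^3+O(|A|^4).
\end{align*}
For spheroids this is the cubic term of \cite{BW}. By Lemma \ref{lem:trial} (1),
$w_3=-\frac{64\pi}{105}\tr A^3$, which takes negative values. At a critical point of
$w_3$, the matrix $A^2$ is a multiple of the identity. The three eigenvalues of $A$ then
have the same modulus and sum to zero, so $A=0$. Theorem \ref{thm4} applies with $k=3$.

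\emph{The jet.} We use the sets of revolution with radius
$(1-a^2/2)^{1/2}+a\cos(x_3-x_3^0)$, which have the right volume. Their area is
$$2\pi\Big(1-\frac{a^2}2\Big)^{1/2}\int_0^{2\pi}\sqrt{1+a^2\sin^2x_3}\,dx_3
=4\pi^2\Big(1-\frac9{64}a^4\Big)+O(a^6).$$

\emph{The layer.} We use the sets $\{x_3>\psi(x_1,x_2)\}$, where
$-\Delta\psi=\beta\psi$. Their energy exceeds $U(\Omega_0)$ by
$$\int\Big(\sqrt{1+|\nabla\psi|^2}-1-\frac\beta2\psi^2\Big)
=-\frac18\int|\nabla\psi|^4+O(|s|^6).$$

In the last two cases, Lemma \ref{lem:trial} (2) shows that $w_3=0$ and that $w_4$ is
negative definite. By Euler's identity, $w_4$ has no nonzero critical point. Theorem
\ref{thm4} applies with $k=4$.
\end{proof}

\section{Existence of Solutions}\label{sect6}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\zeta_1,\zeta_2,\dots$ be linearly independent divergence-free fields in
$C_c^\infty(D)$, whose span is dense among such fields for the norm of $C^1\cap H^1$.
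We look for $u_N(t)$ in the span of the first $N$ fields, with $u_N(0)=0$. Let
$\Omega_N(t)$ be the image of the initial set under the flow of $u_N$. Define $\rho_N$
with $\rho_-+1/N$ in place of $\rho_-$, and put
$S_N=\mu_\pm(\nabla u_N+\nabla u_N^T)$. We impose
$$\int\rho_N(\partial_tu_N+u_N\cdot\nabla u_N)\cdot\zeta_i+\int S_N:\nabla\zeta_i
+U'(\Omega_N)\zeta_i=0,\qquad i\le N.$$
After pulling the integrals back to the initial set, this is a locally Lipschitz
ordinary differential equation for the coefficients of $u_N$ and the flow map in $C^1$.
Testing with $u_N$ gives
$$K_N+U(\Omega_N)+\int_0^tQ_N\le E.$$
Since $U\ge P-C$ at fixed volume, the solution is global, and $K_N$ and $P(\Omega_N)$
are bounded.

By the transport equation, $\int_{\Omega_N}f$ has time derivative at most
$C\|\nabla f\|_{L^\infty}$. This gives equicontinuity in time and excludes loss of
volume at infinity. With the perimeter bound, a subsequence satisfies
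$\chi_N\to\chi$ in $C([0,T],L^1)$ for every $T$. We may also assume that
$\sqrt{\rho_N}u_N\rightharpoonup v$ and $S_N\rightharpoonup S$, and that
$K_N+P(\Omega_N)$ converges weakly-$*$ in time to a function $e(t)$. Put
$u=v/\sqrt\rho$ where $\rho>0$. Then (i) holds. Define $\cR$ as the weak-$*$ limit of the
measures
$$\rho_Nu_N\otimes u_N\,dx+n_N\otimes n_N\,d(\text{area on }\partial\Omega_N),$$
minus the same expression for $(\Omega,u)$. The remaining terms converge, so (ii) holds.

To prove (iii), let $A$ be a symmetric matrix with $|A|\le1$. For large $C_*$, the
functions
$$v\mapsto\tfrac12C_*|v|^2-v\cdot Av,\qquad p\mapsto C_*|p|-p\cdot Ap/|p|$$
are convex and nonnegative, and the second is homogeneous of degree one. We apply weak
lower semicontinuity to the first, and Reshetnyak's theorem \cite[Theorem 2.38]{AFP} to
the second, with $A$ a continuous compactly supported matrix field and with a
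nonnegative weight in time. This gives
$$|\cR(t)|(D)\le C_*\big(e(t)-K(t)-P(\Omega(t))\big)$$
for almost every $t$. The other terms of $U$ converge and $\int_0^tQ$ is lower
semicontinuous, so (iii) follows.

If $\rho_-,\mu_+,\mu_->0$, Korn's inequality bounds $u_N$ in $L^2(0,T;H^1)$. The strong
convergence of $\chi_N$ then identifies $S$.
\end{proof}

\end{document}
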